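\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\arr}{{\mathord{\to}}}
\newcommand{\ont}{{\mathord{\twoheadrightarrow}}}
\newcommand{\inj}{{\mathord{\hookrightarrow}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pairs}{Pairs}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\tors}{tors}
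\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FL}{FL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Fundamental Theorem of Semidistributive Lattices]{The Fundamental Theorem of Semidistributive Lattices, without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading, Speyer, and Thomas described the finite semidistributive lattices in terms of two-acyclic factorization systems.
We extend their theorem to all lattices, assuming no finiteness, completeness, or discreteness.
In particular, we show that every finite piece of a semidistributive lattice embeds in a finite semidistributive lattice, with an exponential bound that is optimal up to the constant in the exponent.
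We also determine exactly which infinite factorization systems give semidistributive, or completely semidistributive, lattices, thereby supplying a hypothesis that Reading, Speyer, and Thomas were missing.
Every completely semidistributive lattice is a complete quotient of a completely semidistributive lattice given by a two-acyclic system.
Counterexamples rule out the natural stronger statements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

A lattice is \newword{meet semidistributive} if $a\wedge b=a\wedge c$ implies $a\wedge(b\vee c)=a\wedge b$.
It is \newword{join semidistributive} if it obeys the dual law, and \newword{semidistributive} if it obeys both.
A complete lattice is \newword{completely meet semidistributive} if $a\wedge\bigvee_i b_i=c$ for every nonempty family with $a\wedge b_i=c$ for all $i$.
It is \newword{completely semidistributive} if the dual law holds as well.

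Birkhoff showed that the finite distributive lattices are the lattices of downsets of finite posets.
Reading, Speyer, and Thomas~\cite{RST} found the corresponding description of finite semidistributive lattices.
Our purpose is to remove the word ``finite'' from their theorem, so we begin by recalling its language.

Let $\arr$ be a reflexive relation on a set $\Sha$.
For $S\subseteq\Sha$, let $S^\perp$ be the set of elements receiving no arrow from $S$, and let ${}^\perp S$ be the set of elements sending no arrow to $S$.
A \newword{maximal orthogonal pair} is a pair $p=(X_p,Y_p)$ with $Y_p=X_p^\perp$ and $X_p={}^\perp Y_p$.
Ordered by containment of the sets $X_p$, these pairs form a complete lattice $\Pairs(\arr)$.
Write $x\onto y$ if $y\to z$ always implies $x\to z$, and write $x\into y$ if $z\to x$ always implies $z\to y$.
Then $(\Sha,\arr,\ont,\inj)$ is a \newword{factorization system} if every arrow $x\to z$ can be factored as $x\onto y\into z$.
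The \newword{order condition} says that the preorders $\ont$ and $\inj$ are antisymmetric, and the \newword{brick condition} says that $x\onto y\into x$ forces $x=y$.
A system obeying both is \newword{two-acyclic}.
The following is the Fundamental Theorem of Finite Semidistributive Lattices.

\begin{theorem}[FTFSDL, {\cite[Theorem~1.2]{RST}}]\label{FTFSDL}
The finite semidistributive lattices are, up to isomorphism, the lattices $\Pairs(\arr)$ of finite two-acyclic factorization systems.
The lattice determines the system up to isomorphism, with $\Sha$ corresponding to the set $\Ji L$ of join-irreducible elements of the lattice $L$.
\end{theorem}

There is an infinite version in \cite{RST}, but it does not characterize semidistributivity.
It identifies the lattices $\Pairs(\arr)$ of arbitrary two-acyclic systems as the \emph{well separated $\kappa$-lattices} (see Section~\ref{quot sec}).
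Such a lattice can fail to be semidistributive, and even a complete chain can fail to be of this form \cite[Examples~3.24 and~3.25]{RST}.
The authors point out in \cite[Remark~3.5]{RST} that they know no good hypothesis restoring semidistributivity.

To state our main result, we need three definitions.
Call $x\in W\subseteq\Sha$ \newword{strictly $\ont$-minimal} in $W$ if no other $y\in W$ has $x\onto y$, and \newword{strictly $\inj$-maximal} in $W$ if no other $y\in W$ has $y\into x$.
A sublattice $\cL$ of $\Pairs(\arr)$ is \newword{founded} if, for all $p\not\le q$ in $\cL$, the set $X_p\cap Y_q$ has a strictly $\ont$-minimal element and a strictly $\inj$-maximal element.

Filters and ideals are always nonempty.
A sublattice $\cL$ is \newword{compact} if it obeys the following conditions.
\begin{enumerate}[\quad\rm(C1)]
\item Each element of $\Sha$ lies in some $X_p$ and in some $Y_q$ with $p,q\in\cL$.
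If $x\not\to y$, then $x\in X_p$ and $y\in Y_p$ for some $p\in\cL$.
\item If a filter $F$ and an ideal $I$ of $\cL$ are disjoint, then $\bigcap_{p\in F}X_p\cap\bigcap_{q\in I}Y_q\neq\emptyset$.
\end{enumerate}

Finally, a \newword{partial embedding} of a subset $P$ of a lattice $L$ into another lattice is an order embedding of $P$ that preserves the meet or join (in $L$) of a nonempty finite subset of $P$ whenever that meet or join lies in $P$.

\begin{theorem}[FTSDL]\label{main}
For an arbitrary lattice $L$, the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item\label{m sd} $L$ is semidistributive.
\item\label{m fd} $L$ is isomorphic to a founded sublattice of $\Pairs(\arr)$ for a two-acyclic factorization system.
\item\label{m fin} Every finite subset $P$ of $L$ has a partial embedding into $\Pairs(\arr)$ for a finite two-acyclic factorization system.
\item\label{m cpt} $L$ is isomorphic to a compact founded sublattice of $\Pairs(\arr)$ for a factorization system obeying the brick condition.
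\end{enumerate}
In \eqref{m fd} and \eqref{m fin} the relation $\arr$ can be chosen with no cycles other than loops, and in \eqref{m fin} one can moreover take $|\Sha|\le2^{|P|+1}$.
In \eqref{m cpt} the system and the embedding of $L$ are unique up to isomorphism.
\end{theorem}

For a finite two-acyclic system, the whole lattice $\Pairs(\arr)$ is founded and compact, so for finite $L$ the unique system in \eqref{m cpt} is the one in the FTFSDL.
Condition~\eqref{m fin} shows that the finite systems already control all semidistributive lattices.

\begin{cor}\label{fep}
Every semidistributive lattice embeds in an ultraproduct of finite semidistributive lattices, so the quasivariety of semidistributive lattices is generated by its finite members.
Its universal theory is decidable, and its finitely presented members are residually finite.
\end{cor}

We next ask when the whole lattice $\Pairs(\arr)$ is semidistributive.
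A set $W\subseteq\Sha$ is \newword{convex} if $w\onto u\into w'$ with $w,w'\in W$ implies $u\in W$.
A subset $D\subseteq W$ is \newword{dense} if every $w\in W$ has $w\onto d$ for some $d\in D$.
A \newword{cascade} is a nonempty convex set $W$, together with a family $\cD$ of dense subsets, such that
\begin{equation}\label{casc}
\text{if $w\in W$ and $w\onto u$, then $y\to u$ for some $y\in\textstyle\bigcup_{D\in\cD}{}^\perp D$.}
\end{equation}
Its \newword{width} is $|\cD|$.
A \newword{dual cascade} is a cascade for the reverse of the relation $\arr$.
A system with no cascades and no dual cascades is \newword{cascade-free}.

\begin{theorem}\label{cascade thm}
For any factorization system, $\Pairs(\arr)$ is completely semidistributive if and only if the system is cascade-free.
It is semidistributive if and only if there is no cascade or dual cascade of width at most two.
\end{theorem}

\begin{eg}\label{ladder}
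The system of \cite[Example~3.25]{RST} has elements $y$, $z$, and $x_i$ for $i\in\mathbb Z$.
Besides loops, its arrows are $x_i\to x_j$ for $i>j$, $y\to x_{2i}$, and $z\to x_{2i+1}$.
The set of all $x_i$ is a cascade of width two, whose dense subsets are given by the even and the odd indices.
Thus $\Pairs(\arr)$ is not semidistributive.
On the other hand, the maximum element, together with the pairs $p$ for which $\{i:x_i\in X_p\}$ has a largest element, forms a founded sublattice.
This sublattice is semidistributive.
\end{eg}

Theorem~\ref{cascade thm} leads to a fundamental theorem for completely semidistributive lattices.
Its first part covers the lattices singled out as ``good'' in \cite[Remark~3.4]{RST}, and its second part drops all discreteness hypotheses.

\begin{theorem}\label{complete thm}
Let $L$ be a complete lattice.
\begin{enumerate}[\quad\rm1.]
\item $L$ is a completely semidistributive well separated $\kappa$-lattice if and only if it is isomorphic to $\Pairs(\arr)$ for a cascade-free two-acyclic factorization system.
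The system is then unique up to isomorphism.
\item $L$ is completely semidistributive if and only if it is the image, under a complete lattice homomorphism, of $\Pairs(\arr)$ for such a system.
\end{enumerate}
\end{theorem}

The closest earlier work besides \cite{RST} concerns Urquhart's representation of bounded lattices by maximal disjoint filter--ideal pairs \cite{Urquhart}, in the form given by Plo\v{s}\v{c}ica~\cite{Ploscica}.
The system in Theorem~\ref{main}\eqref{m cpt} is their dual space, and its uniqueness is in essence Urquhart's theorem.
What is new in \eqref{m cpt} is that foundedness detects semidistributivity.
Craig, Haviar, and S\~ao Jo\~ao characterized semidistributivity in terms of this dual in the finite case \cite{CHS1}.
Seeking a characterization in general, they proved in \cite{CHS2} that the order condition on the dual is sufficient.
The analogue of Corollary~\ref{fep} on generation by finite members is known for join semidistributivity alone (see \cite{AGT}), but we have not found the two-sided statement in the literature.
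Part~2 of Theorem~\ref{complete thm} is modelled on Raney's description of completely distributive lattices as complete quotients of complete rings of sets \cite{Raney}, and its proof uses Day's doubling construction~\cite{Day}.

Section~\ref{main sec} contains the proof of Theorem~\ref{main}, and Section~\ref{complete sec} contains the proofs of Theorems~\ref{cascade thm} and~\ref{complete thm}.
In Section~\ref{counter sec} we show that four conceivable improvements are false.
One cannot demand two-acyclicity and compactness together.
One cannot require $\Pairs(\arr)$ itself to be semidistributive in Theorem~\ref{main}\eqref{m fd}.
The bound in Theorem~\ref{main}\eqref{m fin} cannot be made subexponential.
Cascade-freeness cannot be replaced by first-order axioms.
Section~\ref{tors sec} gives a simple test for cascade-freeness and applies it to torsion classes.

\section{The fundamental theorem}\label{main sec}

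In this section we prove Theorem~\ref{main}.
The main step is the construction in Section~\ref{pres sec}, which produces the finite and the infinite two-acyclic systems at the same time.

\subsection{Fundamentals of factorization systems}\label{fund sec}

Reversing all arrows exchanges the roles of $\ont$ and $\inj$, exchanges $X_p$ with $Y_p$, and turns $\Pairs(\arr)$ upside down.
The word ``dual'' refers to this symmetry.
Since $\arr$ is reflexive, it contains $\ont$ and $\inj$, and $X_p\cap Y_p=\emptyset$.
Meets in $\Pairs(\arr)$ are computed by intersecting first components, and joins by intersecting second components.
Every set ${}^\perp S$ is the first component of a pair.
In particular this holds for $T(x)=\{y:x\onto y\}$, which equals ${}^\perp(\{x\}^\perp)$.
The first three parts of the next lemma can be found in \cite[Section~2]{RST}.

\begin{lemma}\label{basic}
In any factorization system, the following hold for $p,q\in\Pairs(\arr)$.
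\begin{enumerate}[\quad\rm1.]
\item If $x\in X_p$ and $x\onto y$, then $y\in X_p$. If $y\in Y_p$ and $x\into y$, then $x\in Y_p$.
\item If $x\notin X_p$, then $x\onto y$ for some $y\in Y_p$.
\item $p\le q$ if and only if $X_p\cap Y_q=\emptyset$.
\item The set $X_p\cap Y_{p\wedge q}$ is convex, and $X_p\cap Y_q$ is a dense subset of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~1 follows from the definitions of $\ont$ and $\inj$.
For Part~2, choose $z\in Y_p$ with $x\to z$ and factor this arrow as $x\onto y\into z$.
If $x\in X_p\setminus X_q$, then Parts~1 and~2 give an element of $X_p\cap Y_q$, and Part~3 follows.

In Part~4, convexity follows from Part~1, and $Y_q\subseteq Y_{p\wedge q}$.
An element $w$ of $X_p\cap Y_{p\wedge q}$ is not in $X_{p\wedge q}=X_p\cap X_q$, so it is not in $X_q$.
Hence $w\onto d$ for some $d\in Y_q$, and $d\in X_p$ by Part~1.
\end{proof}

\begin{prop}\label{founded sd}
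For any factorization system, every founded sublattice of $\Pairs(\arr)$ is semidistributive.
\end{prop}

\begin{proof}
Suppose $a\wedge b_1=a\wedge b_2=c$ in the sublattice, and $p=a\wedge(b_1\vee b_2)$ is strictly above $c$.
Let $x$ be strictly $\ont$-minimal in $X_p\cap Y_c$.
Then $x$ belongs to every dense subset of $X_p\cap Y_c$.
Since $p\wedge b_i=c$, Lemma~\ref{basic}.4 gives $x\in Y_{b_1}\cap Y_{b_2}=Y_{b_1\vee b_2}\subseteq Y_p$.
This contradicts $x\in X_p$.
The other semidistributive law is dual.
\end{proof}

\subsection{From presentations to factorization systems}\label{pres sec}

A \newword{presentation} is a poset $P$ with a set of formal \newword{meet rules} $p_1\wedge\dots\wedge p_k\le q$ and \newword{join rules} $q\le p_1\vee\dots\vee p_k$, where $k\ge1$ and $p_i,q\in P$.
We call the $p_i$ the premises of the rule and $q$ its conclusion.
A \newword{filter} of $P$ is a nonempty upset that contains the conclusion of a meet rule whenever it contains the premises.
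An \newword{ideal} is a nonempty downset with the same property for join rules.

For a filter $F$, define
\[M(F)=\{b\in P\setminus F: b\text{ lies in every filter that properly contains }F\}.\]
If $M(F)\ne\emptyset$, let $K(F)$ be the ideal generated by $M(F)$.
Dually, an ideal $I$ determines a set $M^d(I)$ and, if that set is nonempty, a filter $K^d(I)$.
Since rules have finitely many premises, Zorn's lemma gives the following fact, together with its dual.
\begin{equation}\label{zorn}
\text{If $F$ is a filter and $q\notin F$, then $q\in M(F')$ for some filter $F'\supseteq F$.}
\end{equation}
The presentation is \newword{regular} if $K(F)\cap F=\emptyset$ and $K^d(I)\cap I=\emptyset$ whenever these sets are defined.

We regard a subset $P$ of a lattice $L$ as a presentation by giving it the induced order and all rules that are true in $L$.
For $P=L$, filters and ideals have their usual meaning.
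The next lemma is the only place where the construction uses semidistributivity.

\begin{lemma}\label{regular}
Every subset $P$ of a semidistributive lattice $L$ is a regular presentation.
\end{lemma}

\begin{proof}
Suppose $p\in F\cap K(F)$.
Then $p\le b_1\vee\dots\vee b_n$ in $L$ for some $b_i\in M(F)$, because the elements of $P$ below such joins form an ideal.
Let $F^\wedge\subseteq L$ be the set of meets of nonempty finite subsets of $F$.
For each $i$, the set
\[\{q\in P: f\wedge b_i\le q\text{ for some }f\in F^\wedge\}\]
is a filter properly containing $F$, so it contains every $b_k$.
We can therefore choose a single $f\in F^\wedge$ with $f\le p$ and $f\wedge b_i\le b_k$ for all $i$ and $k$.
The elements $f\wedge b_i$ are then all equal, and meet semidistributivity gives
\[f=f\wedge(b_1\vee\dots\vee b_n)=f\wedge b_1.\]
Thus $f\le b_1$, so $b_1\in F$, contrary to the definition of $M(F)$.
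The argument for ideals is dual.
\end{proof}

In a finite semidistributive lattice, the pairs $(F,K(F))$ are the same as the pairs $(K^d(I),I)$; both are the pairs $(\up j,\dn\kappa(j))$ for $j\in\Ji L$.
In general the two families need not match.
The idea of the construction is to make no attempt to identify them.
We keep a separate copy of each family and let each copy take care of one semidistributive law.

Given a regular presentation, let $\Sha$ be the \emph{disjoint} union of
\[\cA=\{(F,K(F)):M(F)\neq\emptyset\}\quad\text{and}\quad\cB=\{(K^d(I),I):M^d(I)\ne\emptyset\}.\]
Each $x\in\Sha$ thus comes with a filter $F_x$ and a disjoint ideal $I_x$.
An element of $\cA$ is determined by its filter, and an element of $\cB$ by its ideal.
Set $x\to y$ if
\[x=y,\qquad\text{or}\quad y\in\cA\text{ and }F_x\subseteq F_y,\qquad\text{or}\quad x\in\cB\text{ and }I_x\supseteq I_y.\]

\begin{prop}\label{system}
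The relation $\arr$ has no cycles other than loops, and it defines a two-acyclic factorization system.
If $P$ is finite, then $|\Sha|\le2^{|P|+1}$.
\end{prop}

\begin{proof}
A non-loop arrow that starts in $\cA$ ends in $\cA$ and strictly enlarges the filter.
A non-loop arrow that ends in $\cB$ starts in $\cB$ and strictly shrinks the ideal.
Hence there are no cycles.

Suppose $y\in\cA$ and $F_x\subseteq F_y$.
If $y\to z$, then $z\in\cA$ and $F_y\subseteq F_z$, so $x\to z$.
Thus $x\onto y$.
Dually, if $x\in\cB$ and $I_x\supseteq I_y$, then $x\into y$.
Every arrow is therefore an $\ont$-arrow or an $\inj$-arrow, and so it factors.
The order and brick conditions follow from acyclicity, since $\ont$ and $\inj$ are contained in $\arr$.
Finally, each of $\cA$ and $\cB$ is indexed by a collection of subsets of $P$.
\end{proof}

For $p\in P$, put $X_p=\{x\in\Sha:p\in F_x\}$ and $Y_p=\{x\in\Sha:p\in I_x\}$.

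\begin{prop}\label{phi}
The formula $\varphi(p)=(X_p,Y_p)$ defines an order-preserving map $P\to\Pairs(\arr)$ with the following properties.
\begin{enumerate}[\quad\rm1.]
\item Every rule becomes a true inequality under $\varphi$.
\item If some filter contains $p_1,\dots,p_k$ but not $q$, then $\varphi(p_1)\wedge\dots\wedge\varphi(p_k)\not\le\varphi(q)$.
\item If $\varphi(p)\not\le\varphi(q)$, then $X_p\cap Y_q$ has a strictly $\ont$-minimal element and a strictly $\inj$-maximal element.
\end{enumerate}
\end{prop}

\begin{proof}
If $x\to y$, then $F_x\subseteq F_y$ or $I_y\subseteq I_x$, and in both cases $F_x\cap I_y=\emptyset$.
So there is no arrow from $X_p$ to $Y_p$.
If $x\notin X_p$, then \eqref{zorn} gives $y\in\cA$ with $F_x\subseteq F_y$ and $p\in M(F_y)\subseteq I_y$.
Thus $x\to y\in Y_p$.
This proves that $X_p={}^\perp Y_p$, and dually $Y_p=X_p^\perp$.

The map preserves order because each $F_x$ is an upset.
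The meet rules hold because each $F_x$ is a filter and meets intersect first components.
The join rules hold dually.
In the situation of Part~2, \eqref{zorn} gives $x\in\cA$ with $p_1,\dots,p_k\in F_x$ and $q\notin F_x$.
This $x$ is in every $X_{p_i}$ and not in $X_q$.

In Part~3, some filter contains $p$ but not $q$.
Choose $x\in\cA$ with $p\in F_x$ and $q\in M(F_x)$, so that $x\in X_p\cap Y_q$.
If $x\onto y\ne x$, then $x\to y$, so $F_y$ properly contains $F_x$.
Hence $q\in F_y$ and $y\notin Y_q$.
Thus $x$ is strictly $\ont$-minimal.
The dual argument finds a strictly $\inj$-maximal element in $\cB$.
\end{proof}

\subsection{Uniqueness}\label{unique sec}

Let $L$ be any lattice.
Following \cite{Urquhart,Ploscica}, let $\Sha_L$ be the set of pairs $x=(F_x,I_x)$, consisting of a filter and a disjoint ideal of $L$, that are maximal under componentwise containment.
Set $x\to y$ if $F_x\cap I_y=\emptyset$, and define $X_p$ and $Y_p$ by the same formulas as above.
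By Zorn's lemma, each disjoint filter--ideal pair extends to an element of $\Sha_L$.
The next proposition translates Urquhart's theorem into the present language.
We include a proof because we do not assume that $L$ has bounds.

\begin{prop}\label{urq}
The relation $\arr$ makes $\Sha_L$ a factorization system obeying the brick condition, in which $x\onto y$ if and only if $F_x\subseteq F_y$.
The map $p\mapsto(X_p,Y_p)$ is an isomorphism from $L$ to a compact sublattice of $\Pairs(\arr)$.
Up to isomorphism, this is the only representation of $L$ as a compact sublattice for a factorization system obeying the brick condition.
\end{prop}

\begin{proof}
If $p\notin F_y$, then extending $(F_y,\dn p)$ gives an element $z$ with $y\to z$ and $p\in I_z$.
This fact and its dual show that $(X_p,Y_p)$ is a maximal orthogonal pair.
They also show that $x\onto y$ implies $F_x\subseteq F_y$, and that $x\into y$ implies $I_x\supseteq I_y$.
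The converse implications are clear.
An arrow $x\to z$ factors through any extension of $(F_x,I_z)$, and the brick condition restates maximality.
We have $X_{p\wedge q}=X_p\cap X_q$ and $Y_{p\vee q}=Y_p\cap Y_q$.
If $p\not\le q$, then an extension of $(\up p,\dn q)$ lies in $X_p\setminus X_q$.
So the map is a lattice embedding, and (C1) and (C2) are immediate.

Now suppose $L$ is a compact sublattice for some system $\Sha$ obeying the brick condition.
For $x\in\Sha$, put $F_x=\{p\in L:x\in X_p\}$ and $I_x=\{p\in L:x\in Y_p\}$.
By (C1), these are a filter and a disjoint ideal, and $x\to y$ if and only if $F_x\cap I_y=\emptyset$.
Consequently, if $F_x\subseteq F_y$ and $I_x\subseteq I_y$, then $x\onto y\into x$, so $x=y$.
By (C2), each disjoint filter--ideal pair is contained in some $(F_y,I_y)$.
It follows that $x\mapsto(F_x,I_x)$ is a bijection from $\Sha$ to $\Sha_L$.
It respects $\arr$ and all of the sets $X_p$ and $Y_p$.
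\end{proof}

\begin{prop}\label{urq founded}
If $L$ is semidistributive, then the sublattice in Proposition~\ref{urq} is founded.
\end{prop}

\begin{proof}
Let $p\not\le q$.
By \eqref{zorn}, there is a filter $F$ of $L$ with $p\in F$ and $q\in M(F)$.
Consider any $y\in\Sha_L$ with $F\subseteq F_y$ and $q\in I_y$.
Since $q\notin F_y$, we have $F_y=F$.
For $i\in I_y$, the element $i\vee q$ is outside $F$ and above $q$, so it is in $M(F)$.
Thus $I_y\subseteq K(F)$.
By Lemma~\ref{regular} and the maximality of $y$, we get $y=(F,K(F))$.

There is at least one such $y$, namely an extension of $(F,\dn q)$.
Hence there is exactly one, and it is strictly $\ont$-minimal in $X_p\cap Y_q$.
The other half of foundedness is dual.
\end{proof}

\subsection{Completion of the proof, and finite lattices}\label{finite sec}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be semidistributive and let $P\subseteq L$.
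By Lemma~\ref{regular}, Propositions~\ref{system} and~\ref{phi} apply to $P$.
The map $\varphi$ reflects order by Proposition~\ref{phi}.2, applied to the filters $P\cap\up p$.
It is then a partial embedding by Proposition~\ref{phi}.1.
Taking $P$ finite gives \eqref{m fin}.
Taking $P=L$ gives \eqref{m fd}, by Proposition~\ref{phi}.3.
Propositions~\ref{urq} and~\ref{urq founded} give \eqref{m cpt} and the uniqueness statement.

Each of \eqref{m fd} and \eqref{m cpt} implies \eqref{m sd} by Proposition~\ref{founded sd}.
A failure of either semidistributive law in $L$ is witnessed by a finite subset, and it persists under partial embeddings of that subset.
So \eqref{m fin} implies \eqref{m sd} by the FTFSDL.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fep}]
For each finite $P\subseteq L$, choose a partial embedding $\varphi_P$ into a finite semidistributive lattice $L_P$.
Take an ultrafilter containing all of the sets $\{P:P\supseteq P_0\}$ with $P_0$ finite.
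Then $p\mapsto(\varphi_P(p))_P$, which is defined almost everywhere, embeds $L$ in the ultraproduct of the $L_P$.

Suppose a universal sentence with $m$ subterms fails in a semidistributive lattice.
Let $P$ be the set of values of the subterms at a failing assignment.
By Theorem~\ref{main}\eqref{m fin}, the sentence fails in a finite semidistributive lattice with at most $2^{m+1}$ join-irreducible elements.
This can be checked by a finite search.

Finally, let $L$ be finitely presented in the quasivariety and let $a\ne b$ in $L$.
Let $P$ consist of the generators and the values of all subterms of the defining relations and of terms for $a$ and $b$.
Then $\varphi_P$ extends to a homomorphism $L\to L_P$ that separates $a$ from $b$.
\end{proof}

The construction also says something about finite lattices.
Markowsky showed that every finite lattice is an interval in an extremal lattice \cite[Theorem~14]{Mark}.
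(A finite lattice is \newword{extremal} if its length equals both its number of join-irreducible elements and its number of meet-irreducible elements.)
For sublattices, we can preserve semidistributivity.

\begin{cor}
Every finite semidistributive lattice $L$ is a sublattice of an extremal semidistributive lattice with $2\,|\Ji L|$ join-irreducible elements.
\end{cor}

\begin{proof}
Take $P=L$ in Section~\ref{pres sec}.
The filters with $M(F)\neq\emptyset$ are the filters $\up j$ for $j\in\Ji L$, and dually.
A finite semidistributive lattice has equally many join- and meet-irreducible elements, so $|\Sha|=2\,|\Ji L|$.
A finite two-acyclic system whose only cycles are loops has an extremal lattice of pairs \cite[Proposition~7.14]{RST}.
\end{proof}

\section{The complete case}\label{complete sec}

We now turn from sublattices of $\Pairs(\arr)$ to the whole lattice and its quotients.

\subsection{Cascades}\label{cascade sec}

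Theorem~\ref{cascade thm} follows from the next two propositions and their duals.
They hold for every factorization system.

\begin{prop}\label{fail to cascade}
Suppose $(b_i)_{i\in N}$ is a nonempty family in $\Pairs(\arr)$ with $a\wedge b_i=c$ for all $i$, and suppose $a\wedge\bigvee_ib_i>c$.
Then there is a cascade of width at most $|N|$.
\end{prop}

\begin{proof}
Put $p=a\wedge\bigvee_ib_i$, so that $p\wedge b_i=c<p$.
By Lemma~\ref{basic}, the set $W=X_p\cap Y_c$ is nonempty and convex, and each $D_i=X_p\cap Y_{b_i}$ is dense in $W$.
If $w\in W$ and $w\onto u$, then $u\in X_p$.
Since $p\le\bigvee_ib_i$, we have $u\notin\bigcap_iY_{b_i}$.
Hence $y\to u$ for some $i$ and some $y\in X_{b_i}\subseteq{}^\perp D_i$.
\end{proof}

\begin{prop}\label{cascade to fail}
If $(W,\cD)$ is a cascade, then there are elements $c<a$ and $(b_D)_{D\in\cD}$ of $\Pairs(\arr)$ with $a\wedge b_D=c$ for all $D$ and $a\le\bigvee_Db_D$.
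\end{prop}

\begin{proof}
Fix $w\in W$, and define $a$, $b_D$, and $c$ by
\[X_a=T(w),\qquad X_{b_D}={}^\perp D,\qquad X_c=T(w)\cap{}^\perp W.\]
Then $c<a$ because $w\notin X_c$, and clearly $c\le a\wedge b_D$.
Suppose $u\in T(w)\setminus X_c$.
Then $u\to w'$ for some $w'\in W$, and we factor this arrow as $u\onto u'\into w'$.
Since $w\onto u'\into w'$, convexity gives $u'\in W$.
By density, $u\onto u'\onto d$ for some $d\in D$, so $u\notin X_{b_D}$.
This proves that $a\wedge b_D=c$.

Condition~\eqref{casc} says that no element of $T(w)$ lies in $\bigcap_D({}^\perp D)^\perp=\bigcap_DY_{b_D}$.
By Lemma~\ref{basic}.3, $a\le\bigvee_Db_D$.
\end{proof}

\begin{remark}\label{thin}
When width is irrelevant, we may take $\cD$ to contain all dense subsets of $W$.
The union in \eqref{casc} is then the set of $y$ such that $\{w\in W:y\not\to w\}$ is dense.
So the absence of cascades is expressed with a single quantifier over subsets $W$ of $\Sha$.
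Example~\ref{trees} shows that such a quantifier is unavoidable.
Note also that a cascade has no strictly $\ont$-minimal element: such an element would lie in every $D\in\cD$ and violate \eqref{casc}.
\end{remark}

\subsection{Quotient lattices}\label{quot sec}

An element $j$ of a complete lattice is \newword{completely join-irreducible} if the join $j_*$ of all elements strictly below $j$ is less than $j$.
The lattice is \newword{bi-spatial} if every element is a join of completely join-irreducible elements, and dually.
It is a \newword{$\kappa$-lattice} if, in addition, $\kappa(j)=\max\{q:j\wedge q=j_*\}$ and its dual define inverse bijections between the completely join-irreducible and completely meet-irreducible elements.
It is \newword{well separated} if $p\not\le q$ implies $j\le p$ and $q\le\kappa(j)$ for some completely join-irreducible $j$.
We use two results of \cite{RST}.
\begin{itemize}
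\item The well separated $\kappa$-lattices are, up to isomorphism, the lattices $\Pairs(\arr)$ of two-acyclic factorization systems, and the lattice determines the system \cite[Theorem~1.4]{RST}.
\item A completely semidistributive bi-spatial lattice is a $\kappa$-lattice \cite[Theorem~3.1]{RST}.
\end{itemize}
The first of these, with Theorem~\ref{cascade thm}, proves Theorem~\ref{complete thm}.1.

To prove Theorem~\ref{complete thm}.2, we double all intervals of a lattice simultaneously.
Let $L$ be a complete lattice, and let $\cI(a)$ be the set of intervals $[u,v]$ of $L$ that contain $a$.
Define $\widehat L=\{(a,S):a\in L,\ S\subseteq\cI(a)\}$, with
\[(a,S)\le(b,S')\quad\text{if and only if}\quad a\le b\text{ and }S\cap\cI(b)\subseteq S'.\]
This relation is transitive because intervals are order-convex, and it is a partial order.
Writing $a=\bigwedge_ia_i$ and $b=\bigvee_ia_i$, one checks directly that
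\begin{align*}
\textstyle\bigwedge_i(a_i,S_i)&=\bigl(a,\ \{I\in\cI(a):I\in S_i\text{ for every $i$ with }a_i\in I\}\bigr),\\
\textstyle\bigvee_i(a_i,S_i)&=\bigl(b,\ \cI(b)\cap\textstyle\bigcup_iS_i\bigr).
\end{align*}
Thus $\widehat L$ is a complete lattice, and the first projection $\pi$ is a surjective complete homomorphism onto $L$.
The construction is self-dual: $(a,S)\mapsto(a,\cI(a)\setminus S)$ is an anti-isomorphism from $\widehat L$ to $\widehat{L^{\mathrm{op}}}$.

\begin{prop}\label{hat csd}
If $L$ is completely semidistributive, then so is $\widehat L$.
\end{prop}

\begin{proof}
Suppose $(a,S)\wedge(b_i,S_i)=(c,U)$ for all $i$ in a nonempty set, and let $(b,S')=\bigvee_i(b_i,S_i)$.
Since $a\wedge b=c$ in $L$, we have $(a,S)\wedge(b,S')=(c,U')$ for some $U'\supseteq U$.
Suppose $I\in U'\setminus U$.
Because $I\in U'$, either $a\notin I$ or $I\in S$.
Because $I\notin U$, it follows that $b_i\in I$ and $I\notin S_i$ for every $i$.
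But then $b\in I$ and $I\notin S'$, which contradicts $I\in U'$.
So $U'=U$.
The other law is dual.
\end{proof}

\begin{prop}\label{hat ws}
If $L$ is completely semidistributive, then $\widehat L$ is a well separated $\kappa$-lattice.
\end{prop}

\begin{proof}
We claim that if $p\not\le q$ in $\widehat L$, then some completely join-irreducible $j\le p$ has $j\not\le j_*\vee q$.
The claim and its dual show that $\widehat L$ is bi-spatial, so it is a $\kappa$-lattice by Proposition~\ref{hat csd}.
Moreover $j\wedge(j_*\vee q)=j_*$, so $q\le\kappa(j)$, and $\widehat L$ is well separated.

For an interval $I=[u,v]$, put $j_I=(u,\{I\})$ and $m_I=(v,\cI(v)\setminus\{I\})$.
Every element strictly below $j_I$ is at most $(u,\emptyset)$.
So $j_I$ is completely join-irreducible, $(j_I)_*=(u,\emptyset)\le m_I$, and $j_I\not\le m_I$.
The claim therefore holds whenever there is an $I$ with $j_I\le p$ and $q\le m_I$.

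Write $p=(a,S)$ and $q=(b,S')$.
If $a\le b$, then there is some $I\in(S\cap\cI(b))\setminus S'$, and this $I$ works.
Otherwise the set $U=\{u\in L:u\le a,\ u\not\le b\}$ is nonempty.
If some $u\in U$ has $a\not\le u\vee b$, then $I=[u,u\vee b]$ contains neither $a$ nor $b$, and this $I$ works.

In the remaining case, $u\vee b=a\vee b$ for all $u\in U$.
By complete semidistributivity, $u_0=\bigwedge U$ has $u_0\vee b=a\vee b$, so $u_0$ is the least element of $U$.
Let $j=(u_0,\emptyset)\le p$.
Every element strictly below $j$ projects to an element strictly below $u_0$, and hence to an element at most $b$.
So $\pi(j_*\vee q)=b\not\ge u_0$.
This shows both that $j_*<j$ and that $j\not\le j_*\vee q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete thm}.2]
If $L$ is completely semidistributive, apply Theorem~\ref{complete thm}.1 to $\widehat L$, using Propositions~\ref{hat csd} and~\ref{hat ws}.

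The converse is a standard argument.
Let $\eta$ be a complete homomorphism from a completely semidistributive lattice onto $L$.
Its upper adjoint $\beta(a)=\bigvee\eta^{-1}(a)$ preserves meets and satisfies $\eta\beta(a)=a$.
If $a\wedge b_i=c$ for all $i$, then $\beta(a)\wedge\beta(b_i)=\beta(c)$, so $\beta(a)\wedge\bigvee_i\beta(b_i)=\beta(c)$.
Applying $\eta$ gives $a\wedge\bigvee_ib_i=c$.
The other law is dual.
\end{proof}

\section{Counterexamples}\label{counter sec}

The examples in this section mark the limits of the theorems above.
The first two concern the most direct analogues of the theorems of Priestley and of Birkhoff and Stone on infinite distributive lattices.
Both use the free lattice $\FL(3)$, which is semidistributive \cite{Jonsson}.
Let $h:\FL(3)\to M_3$ be the homomorphism sending the generators $a_0,b,c$ to the three atoms of the five-element modular nondistributive lattice.

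\begin{eg}[A semidistributive lattice with no compact two-acyclic representation]\label{no priestley}
Let $F=h^{-1}(\up h(a_0))$, $I=h^{-1}(\dn h(b))$, and $I'=h^{-1}(\dn h(c))$.
If $p\notin F$, then $p\wedge a_0\in I$, and if $p\notin I$, then $p\vee b\in F$.
So $(F,I)$ is a maximal disjoint pair, and likewise so is $(F,I')$.
These are distinct elements $x,y$ of $\Sha_{\FL(3)}$ with $x\onto y\onto x$.
By the uniqueness in Proposition~\ref{urq}, $\FL(3)$ is not a compact sublattice for any two-acyclic system.
Thus Conditions~\eqref{m fd} and~\eqref{m cpt} of Theorem~\ref{main} cannot be merged, and the sufficient condition of \cite{CHS2} is not necessary.
\end{eg}

\begin{eg}[A countable semidistributive lattice that embeds in no complete meet semidistributive lattice]\label{no completion}
In $\FL(3)$, put $a=a_0\wedge(b\vee c)$ and
\[f(t)=\bigl(a\wedge(b\vee t)\bigr)\vee\bigl(a\wedge(c\vee t)\bigr).\]
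Let $t_0=a\wedge b$ and $t_{n+1}=f(t_n)$.
By induction $h(t_n)=0$, whereas $h(a)$ is an atom, so $t_n<a$ for all $n$.
In an ultrapower of $\FL(3)$ by a nonprincipal ultrafilter on $\mathbb N$, let $d_k$ be the class of the sequence $(t_{\max(n-k,0)})_n$.
Then $d_k<a$ and $f(d_{k+1})=d_k$ for all $k\ge0$.
The sublattice $L$ generated by $a$, $b$, $c$, and the $d_k$ is countable and semidistributive.

Suppose $L$ is a sublattice of a meet semidistributive lattice in which $d=\bigwedge_kd_k$ exists.
As in Tarski's fixed point theorem \cite{Tarski}, $f(d)\le f(d_{k+1})=d_k$ for all $k$, so $f(d)\le d$.
Hence $a\wedge(b\vee d)=d=a\wedge(c\vee d)$.
Meet semidistributivity now gives $d=a\wedge(b\vee c\vee d)=a$, a contradiction.

Since $\Pairs(\arr)$ is always complete, $L$ embeds in no semidistributive lattice of this form.
Wehrung~\cite{Wehrung} gave related non-embedding results in which the target is also assumed to satisfy a continuity condition.
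\end{eg}

\begin{eg}[Finite subsets that require exponentially large systems]\label{exp}
For each $n\ge1$ we construct a subset $P$ of a finite semidistributive lattice, with $|P|\le12n+3$, for which every system in Theorem~\ref{main}\eqref{m fin} has $|\Sha|\ge2^n-1$.

Identify $\{0,1\}^n$ with the field of $2^n$ elements using the basis $1,\alpha,\dots,\alpha^{n-1}$, where $\alpha$ generates the multiplicative group.
Multiplication by $\alpha$ is a map $\sigma$ that permutes the nonzero vectors cyclically.
Its $i$th coordinate $\sigma(s)_i$ depends only on the $s_k$ with $k$ in a set $N_i$ of one or two indices.

Let $Q$ be the poset on $\cX\cup\cY$, where $\cX=\{w\}\cup\{x_i^\eps\}$ and $\cY=\{z\}\cup\{y_i^\eps\}$ for $1\le i\le n$ and $\eps\in\{0,1\}$.
Its only strict relations are $x_i^\eps<w$ and $z<y_i^\eps$.
For all $i$, $\eps$, and $s\in\{0,1\}^n$, impose the rules
\[x_i^\eps\wedge y_i^\eps\le z,\qquad x_i^0\wedge x_i^1\le z,\qquad w\le y_i^0\vee y_i^1,\qquad w\le x_i^{\sigma(s)_i}\vee\bigvee_{k\in N_i}y_k^{s_k}.\]
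There are at most $8n$ distinct rules.

We check that this presentation is regular.
It is enough to show that the downset generated by a nonempty $M(F)$ is already an ideal, since this downset is disjoint from $F$, and dually.
Principal downsets are ideals and principal upsets are filters, so suppose $|M(F)|\ge2$.
For $b\in M(F)$, the set $F\cup\up b\cup\cY$ is a filter, so every other element of $M(F)$ is above $b$ or in $\cY$.
No two distinct elements can each be above the other, so it follows that $M(F)\subseteq\cY$, and hence $z\notin F$.
Suppose $y_i^0,y_i^1\in M(F)$.
Then neither upset $F\cup\{y_i^\eps\}$ is a filter, so $x_i^0,x_i^1\in F$, which forces $z\in F$.
By this contradiction, the downset generated by $M(F)$ contains the premises of no join rule, and it is an ideal.

In the same way, if $|M^d(I)|\ge2$, then $M^d(I)\subseteq\cX$ and $w\notin I$.
Suppose $x_i^0,x_i^1\in M^d(I)$.
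Then neither downset $I\cup\{x_i^\eps\}$ is an ideal.
So there are $s,s'$ with $\sigma(s)_i\ne\sigma(s')_i$ such that $I$ contains $y_k^{s_k}$ and $y_k^{s'_k}$ for all $k\in N_i$.
These vectors differ at some $k\in N_i$, which forces $w\in I$.
By this contradiction, the upset generated by $M^d(I)$ is a filter.

Write $v_s=\bigwedge_ix_i^{s_i}$, and fix a nonzero vector $e$.
The set $\{w\}\cup\{x_i^{e_i}:1\le i\le n\}$ is a filter omitting $z$.
Propositions~\ref{system} and~\ref{phi} therefore give a finite semidistributive lattice in which the order relations and rules of $Q$ hold and $v_e\not\le z$.
Let $P$ consist of the images of the $4n+2$ elements of $Q$, the meets and joins appearing in the rules, and $v_e$.

Now take a partial embedding of $P$ into $\Pairs(\arr)$ for a finite two-acyclic system, and keep the same names for the images.
Suppose $v_s\not\le z$, and put $m=\bigvee_iy_i^{s_i}$.
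We have $v_s\wedge y_i^{s_i}=v_s\wedge z$ for all $i$, so meet semidistributivity gives $v_s\wedge m=v_s\wedge z<v_s$.
As $v_s\le w$, we get $w\not\le m$.
Next, $m\vee x_i^{\sigma(s)_i}=m\vee w$ for all $i$, so join semidistributivity gives $m\vee v_{\sigma(s)}=m\vee w>m$.
As $z\le m$, we get $v_{\sigma(s)}\not\le z$.
Starting from $e$, we conclude that $v_s\not\le z$ for all nonzero $s$.
But $v_s\wedge v_{s'}\le z$ for $s\ne s'$.
So the $2^n-1$ sets $X_{v_s}\setminus X_z$ are nonempty and pairwise disjoint.
\end{eg}

\begin{eg}[No first-order axioms characterize semidistributivity of $\Pairs(\arr)$]\label{trees}
Let $\Sha$ consist of all finite sequences of natural numbers and two further elements $y_0,y_1$.
Let $\tau$ be a tree, that is, a set of finite sequences closed under taking initial segments.
Besides loops, put an arrow $s\to t$ when $t\in\tau$ and $s$ is an initial segment of $t$, and an arrow $y_\eps\to t$ when $t\in\tau$ has length congruent to $\eps$ modulo $2$.
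Arrows of the first kind are $\ont$-arrows, arrows of the second kind are $\inj$-arrows, and the only cycles are loops.
So this is a two-acyclic factorization system.

If $\tau$ has no infinite branch, then there is no infinite path of non-loop arrows in either direction.
By Remark~\ref{thin} and its dual, the system is cascade-free.
If $W$ is an infinite branch of $\tau$, then $W$ is convex, and its sequences of even length and of odd length form dense subsets $D_0$ and $D_1$.
We have $y_{1-\eps}\in{}^\perp D_\eps$, and every element of $\tau$ receives an arrow from $y_0$ or $y_1$.
So $W$ is a cascade of width two.

By Theorem~\ref{cascade thm}, $\Pairs(\arr)$ is completely semidistributive if $\tau$ has no infinite branch, and otherwise it is not even semidistributive.
The relation $\arr$ depends continuously on $\tau$, and the trees with no infinite branch form a non-Borel set \cite[Section~27.A]{Kechris}.
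On the other hand, the relations on a countable set that satisfy a given collection of first-order axioms form a Borel set.
Hence no such collection picks out the two-acyclic systems whose lattices are semidistributive, or those whose lattices are completely semidistributive.
\end{eg}

\begin{remark}
We have not determined which semidistributive lattices embed in complete semidistributive lattices, nor the best constant in the exponent in Theorem~\ref{main}\eqref{m fin}.
\end{remark}

\section{A motivating example: torsion classes}\label{tors sec}

Let $A$ be a finite-dimensional algebra over a field.
Its lattice $\tors(A)$ of torsion classes is completely semidistributive by \cite[Theorem~3.1]{DIRRT}.
In \cite[Section~8]{RST} this lattice is realized as $\Pairs(\arr)$, and the authors observe that they have no combinatorial hypothesis on the system that explains its complete semidistributivity.
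The following test supplies one.
It abstracts the induction on length used in~\cite{DIRRT}.

\begin{prop}\label{length}
Suppose a factorization system admits an ordinal-valued function $\ell$ with the following property.
Whenever $y\to x\to z$ and $y\not\to z$, there are $u$ and $u'$ with
\[x\onto u\into z,\qquad y\onto u'\into x,\qquad\ell(u)<\ell(x),\qquad\ell(u')<\ell(x).\]
Then the system is cascade-free, so $\Pairs(\arr)$ is completely semidistributive.
\end{prop}

\begin{proof}
The hypothesis is self-dual, so it suffices to exclude a cascade $(W,\cD)$.
Choose $x\in W$ with $\ell(x)$ least.
By \eqref{casc}, there are $D\in\cD$ and $y\in{}^\perp D$ with $y\to x$.
By density, there is $z\in D$ with $x\onto z$.
Then $y\to x\to z$ and $y\not\to z$.
The element $u$ provided by the hypothesis lies in $W$ by convexity, contrary to the choice of $x$.
\end{proof}

A \newword{brick} is a nonzero finite-dimensional $A$-module whose nonzero endomorphisms are invertible.
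By \cite[Theorem~8.6]{RST}, the isomorphism classes of bricks, with $X\to Z$ when $\Hom(X,Z)\neq0$, form a two-acyclic factorization system with $\Pairs(\arr)\cong\tors(A)$.
Surjections give $\ont$-arrows and injections give $\inj$-arrows.

We check that dimension satisfies the hypothesis of Proposition~\ref{length}.
Let $f:Y\to X$ and $g:X\to Z$ be nonzero maps of bricks, with $\Hom(Y,Z)=0$.
Then $gf=0$, so the images of $f$ and $g$ both have dimension less than $\dim X$.
Let $U$ have least dimension among the nonzero modules that are both a quotient and a submodule of the image of $g$.
The image of a nonzero endomorphism of $U$ is another such module, so $U$ is a brick.
We have $X\onto U\into Z$ and $\dim U<\dim X$.
The same argument, applied to the image of $f$, gives $U'$.
Thus the system of bricks is cascade-free, and Theorem~\ref{cascade thm} recovers the complete semidistributivity of $\tors(A)$.

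\end{document}
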